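# The true size of the error term in floor-function sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_f(x)$ be the error term in the asymptotic formula for $\sum_{n\le x}f(\lfloor x/n\rfloor)$. We show that the optimal mean-square exponent over all $f(n)\ll n^\varepsilon$ is the fixed point of the Lindelöf function of $\zeta$. For $f=\tau,2^\omega,\mu^2$ we prove unconditionally that the root mean square of $E_f$ is $x^{1/4+o(1)}$. On the Riemann hypothesis we obtain asymptotic formulas for the mean square when $f=\Lambda,\tau_r,2^\omega$. We also lower the pointwise record for $\Lambda$ from $7/15$ to $13/28$.

## 1. Introduction

Call $f$ *small* if $f(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$. For such $f$ put
$$E_f(x)=\sum_{n\le x}f(\lfloor x/n\rfloor)-x\sum_{d\ge1}\frac{f(d)}{d(d+1)},\qquad I_f(X)=\int_0^X|E_f(x)|^2\,dx.$$

### Previous results

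These sums were introduced in [BDHPS]. Wu and Zhai independently proved $E_f(x)\ll x^{1/2+\varepsilon}$ for all small $f$. Following Ma–Wu and Ma–Sun, Bordellès [Bo] obtained exponents below $1/2$ for $\Lambda,\tau_r,\mu^2,2^\omega,\omega$. To my knowledge, the present position is as follows.

- For $\Lambda$, his exponent $97/203$ was lowered to $9/19$ [LWY], $22/47$ [LX] and finally $7/15$ [CHW].
- Stucky [St] obtained $5/11$ for $\tau$, and Zhai [Zh] obtained $8/17$ for $\tau_r,\mu,\omega$.
- In mean square, Zhai [Zh] proved $I_f(X)\ll X^{9/5+\varepsilon}$ for all small $f$. This is the exponent $2/5$ on average.

The sum involves about $\sqrt x$ distinct values $f(d)$, so square-root cancellation suggests that the true exponent is $1/4$.

### New results

Let $\mu_\zeta(\sigma)=\inf\{a:\zeta(\sigma+it)\ll t^a\text{ as }t\to\infty\}$.

**Theorem 1.** *Let $\theta$ be the unique solution of $\mu_\zeta(\theta)=\theta$. Every small $f$ satisfies*
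$$I_f(X)\ll X^{1+2\theta+\varepsilon},$$
*and there is an $f:\mathbb N\to\{0,1\}$ for which $\theta$ cannot be lowered. We have $1/4\le\theta\le55/194=0.2835\ldots$. The bound $I_f(X)\ll X^{3/2+\varepsilon}$ holds for all small $f$ if and only if $\zeta(\frac34+it)\ll t^\varepsilon$.*

**Theorem 2.** *Let $f$ be small. Suppose that, for some $A>0$ and all large $D$,*
$$\sum_{d\le D}|f(d)|^2\ll D(\log D)^A,\qquad \sum_{D<d\le2D}|f(d)-f(d-1)|^2\gg D(\log D)^{-A}.$$
*Then $I_f(X)\gg X^{3/2}\exp(-2(\log X)^{4/5})$.*

This applies to $\Lambda,\mu,\mu^2,\omega,2^\omega$ and $\tau_r$ ($r\ge2$), since each has $|f(p)-f(p-1)|\ge1$ for primes $p\equiv1\pmod{12}$. Thus none of them admits a pointwise exponent below $1/4$.

**Theorem 3.** *For $f=\tau,\ 2^\omega,\ \mu^2$ we have $I_f(X)=X^{3/2+o(1)}$.*

**Theorem 4.** *Assume the Riemann hypothesis (RH). Then $I_f(X)=X^{3/2+o(1)}$ for every $f$ in Theorem 2, and*
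$$\int_0^X E_\Lambda(x)^2\,dx\sim\frac{\zeta(3/2)}{3\pi}X^{3/2}\log X.$$
*More generally, let $f=\Lambda$, $\tau_r$ ($r\ge2$) or $2^\omega$, with $\kappa=1$, $r^2-1$ or $3$ respectively. Then $I_f(X)\sim c_fX^{3/2}(\log X)^\kappa$, where*
$$c_f=\frac{\zeta(3/2)}{3\cdot2^\kappa\pi}\sum_{(a,b)=1}\gamma_f(a,b)\frac{\sqrt a+\sqrt b-\sqrt{|a-b|}}{(ab)^{3/2}}>0,\qquad \gamma_f(a,b)=\lim_{Q\to\infty}\frac{\sum_{q\le Q}f(aq)f(bq)}{Q(\log Q)^\kappa}.$$

**Theorem 5.** *For $f=\Lambda,\mu,\tau_r$ we have $E_f(x)\ll x^{13/28+\varepsilon}$.*

Theorems 1, 2, 3 and 5 are unconditional. A proof of RH, formalised in Lean, was announced by Alpöge in November 2026 (see [Sc]). I have not checked it, so I keep RH as an explicit hypothesis. If it stands, then Theorem 4 is unconditional and $\theta=1/4$. I do not prove a pointwise bound $x^{1/4+\varepsilon}$.

Theorem 3 rests on a new eighth-power hybrid moment of $\zeta$, Proposition 8 below.

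**Notation.** We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$ and $\zeta(s)=\chi(s)\zeta(1-s)$, and set $f(0)=0$. The value of $\varepsilon$ may change between occurrences. Fix a smooth $W\ge0$ supported in $[1/2,2]$ such that $\sum_{D=1,2,4,\dots}W(u/D)=1$ for $u\ge1$.

## 2. The Mellin transform

We have
$$E_f(x)=\sum_d f(d)\psi_d(x),\qquad\psi_d(x)=\Big\{\frac x{d+1}\Big\}-\Big\{\frac xd\Big\}=\#\{n:nd\le x<n(d+1)\}-\frac{x}{d(d+1)}.\tag{1}$$
Since $|\psi_d|\le1$ and $\int_0^Y|\psi_d|\ll Y^2/d^2$, we get $\int_0^\infty|\psi_d(x)|x^{-7/4}dx\ll d^{-3/2}$.

Write $\widehat R(s)=\int_0^\infty R(x)x^{-s-1}dx$. For $0<\sigma<1$ the transform of $\{x\}$ is $-\zeta(s)/s$. Termwise integration on $\sigma=3/4$ gives a case of Müntz's formula:
$$\widehat{E_f}(s)=\zeta(s)\Phi(s),\qquad\Phi(s)=\sum_df(d)\phi_d(s),\qquad\phi_d(s)=\int_d^{d+1}\frac{du}{u^{s+1}}=\frac{d^{-s}-(d+1)^{-s}}s.\tag{2}$$
The function $\Phi$ is holomorphic and bounded in each half-plane $\sigma\ge\delta>0$.

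We also use the truncated Fourier expansion
$$E^{(H)}(x)=\sum_{0<|h|\le H}\sum_df(d)K_{h,d}(x),\qquad K_{h,d}(x)=\frac{e(hx/d)-e(hx/(d+1))}{2\pi ih}\ll\min\Big(1,\frac{|x|}{d^2}\Big).$$
The transform of $\pi^{-1}\sin2\pi x$ is $\chi(s)/s$, so in the same way
$$\widehat{E^{(H)}}(s)=\chi(s)\Phi(s)\sum_{h\le H}h^{s-1}.\tag{3}$$

**Lemma 6.** *Suppose that $\int_0^\infty|R(x)|x^{-7/4}dx<\infty$, and that $\widehat R$ extends holomorphically to $0<\sigma<1$ with polynomial growth in closed substrips. For $\sigma_1,\sigma_2\in(0,1)$ and $U\ge1$,*
$$\int_0^X|R|^2\ll X^{1+2\sigma_1}\int_{\sigma=\sigma_1}|\widehat R(s)|^2\min\Big(1,\frac U{|s|}\Big)^2dt+X^{1+2\sigma_2}\int_{\sigma=\sigma_2}|\widehat R(s)|^2\min\Big(1,\frac{|s|}U\Big)^2dt,$$
*with an absolute implied constant.*

*Proof.* Put $R_1(x)=U\int_0^1R(xy)y^{U-1}dy$ and $R_2=R-R_1$. Their transforms are $\widehat R(s)U/(s+U)$ and $\widehat R(s)s/(s+U)$. It suffices to show that
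$$\int_0^\infty|R_j(x)|^2x^{-2\sigma_j-1}dx\le\frac1{2\pi}\int|\widehat R_j(\sigma_j+it)|^2dt.$$
Convolve $R_j$ with a Gaussian in $\log x$, which multiplies its transform by $e^{\delta s^2}$. Move the inversion contour from $3/4$ to $\sigma_j$ and apply Plancherel's theorem. Then let $\delta\to0$ and use Fatou's lemma. ∎

Fix $0<\sigma<1/2$. For $T\ge2$ and $D$ a power of $2$, put
$$\|G\|_p=\Big(\frac1T\int_{T\le|t|\le2T}|G|^pdt\Big)^{1/p},\qquad\Psi_D(t)=T^{1/2+\sigma}\sum_df(d)W(d/D)\phi_d(s).$$
Since $|\chi(s)|\asymp T^{1/2-\sigma}$ in this range, any function $Z$ satisfies
$$\int_{T\le|t|\le2T}|\chi(s)Z(t)\Phi(s)|^2dt\ll T^{1-4\sigma}\Big(\sum_D\|Z\Psi_D\|_2\Big)^2.\tag{4}$$

**Lemma 7.** *(a) With $V(D)=D^{-1}\sum_{d\le2D}|f(d)|^2$,*
$$\|\Psi_D\|_2\ll V(D)^{1/2}\min\{(D/T)^{1/2-\sigma},(T/D)^\sigma\}.$$

*(b) Suppose $F(w)=\sum f(d)d^{-w}$ continues holomorphically to $\Re w>1/2$ apart from a pole at $1$, with polynomial growth in closed substrips. Let $D\le T^2$, $Q=\max(1,T/D)$ and $T\le|t|\le2T$. Uniformly for $1/2<c\le3/4$,*
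$$|\Psi_D(t)|^2\ll(T/D)^{2\sigma}\Big(1+D^{2c-1}\int_{\mathbb R}|F(c+it+iQy)|^2\frac{dy}{(1+|y|)^4}\Big).$$

*Proof.* (a) For $D\le T$, use the second formula for $\phi_d$ in (2) and the mean value theorem for Dirichlet polynomials. For $D>T$, use the first formula and Plancherel's theorem.

(b) Write $W(d/D)\phi_d(s)=D^{-1-\sigma}Q^{-1}d^{-it}G(d/D)$, where
$$G(u)=W(u)u^{-\sigma}DQ\,\frac{1-(1+1/(Du))^{-s}}s,\qquad G^{(j)}\ll_jQ^j.$$
Put $G^*(w)=\int G(u)u^{w-1}du$. By Plancherel, $\int|G^*(c+iy)|^2(1+|y|/Q)^4dy\ll1$. In
$$\sum_df(d)d^{-it}G(d/D)=\frac1{2\pi i}\int_{(2)}F(w+it)G^*(w)D^w\,dw$$
move the contour to $\Re w=c$. One integration by parts in $G^*$ shows that the residue is $\ll DQT^{-1}(\log T)^{O(1)}$. By Cauchy–Schwarz, the remaining integral has squared modulus
$$\ll D^{2c}Q\int|F(c+it+iQy)|^2(1+|y|)^{-4}dy.$$
Multiply both squared bounds by $T^{1+2\sigma}D^{-2-2\sigma}Q^{-2}$ and use $T\le DQ$. ∎

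## 3. Proof of Theorem 1

The function $\mu_\zeta$ is continuous, nonnegative and nonincreasing, and $\mu_\zeta(\sigma)=\frac12-\sigma+\mu_\zeta(1-\sigma)$. Hence $\theta$ is well defined, and $\theta\ge1/4$ with equality exactly when $\mu_\zeta(3/4)=0$.

An exponent pair $(k,\ell)$ gives $\mu_\zeta(\ell-k)\le k$. Applying the process $BA$ to Bourgain's pair $(\frac{13}{84}+\varepsilon,\frac{55}{84}+\varepsilon)$ [Bou] gives $(\frac{55}{194}+\varepsilon,\frac{55}{97}+\varepsilon)$. Hence $\theta\le55/194$.

**Upper bound.** Let $\theta<\sigma<1/2$. By (4) with $Z=\zeta(1-s)$ and Lemma 7(a),
$$\int_{T\le|t|\le2T}|\widehat{E_f}(s)|^2dt\ll T^{2\mu_\zeta(\sigma)-2\sigma+\varepsilon}.\tag{5}$$
The exponent is negative for small $\varepsilon$. Lemma 6 with $\sigma_1=\sigma_2=\sigma$ gives $I_f(X)\ll X^{1+2\sigma}$.

**Sharpness.** Take a sequence $(\sigma_j)$ of rationals in $(1/5,\theta)$ in which each such rational occurs infinitely often. Since $\mu_\zeta(\sigma_j)\ge\theta>\sigma_j$, we can choose $s_j=\sigma_j+it_j$ with
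$$t_1\ge2,\qquad t_{j+1}>t_j^3,\qquad|\zeta(s_j)|\ge jt_j^{\sigma_j}.$$
For $t_j\le d\le2t_j$, the argument of $u^{-it_j}$ varies by at most $1$ on $[d,d+1]$. So $|\phi_d(s_j)|\gg t_j^{-1-\sigma_j}$. Selecting those $\phi_d(s_j)$ that lie in a suitable quadrant gives a set $\mathcal A_j\subset[t_j,2t_j]$ with
$$\Big|\sum_{d\in\mathcal A_j}\phi_d(s_j)\Big|\gg t_j^{-\sigma_j}.$$
Let $f$ be the indicator of $\bigcup\mathcal A_j$. The earlier blocks contribute $O(t_{j-1}/t_j)$ to $\Phi(s_j)$, and the later blocks contribute $O(t_{j+1}^{-\sigma_j})$. Both are $o(t_j^{-\sigma_j})$. Thus $\zeta\Phi$ is unbounded on every line with rational $\sigma\in(1/5,\theta)$.

If $I_f(X)\ll X^{1+2\beta}$ with $\beta<\theta$, the integral defining $\widehat{E_f}$ would converge absolutely for $\beta<\sigma<1$. Then $\zeta\Phi$ would be bounded on one of these lines, a contradiction. ∎

*Remark.* Zhai [Zh, Conjecture 1] conjectured that $E_f(x)\ll x^{2/5+\varepsilon}$ for all small $f$. This is false. Take $x_{j+1}>x_j^3$, and let $f$ be the indicator of the numbers $d=\lfloor x_j/n\rfloor\in(2\sqrt{x_j},3\sqrt{x_j}]$. Block $j$ contains $\gg\sqrt{x_j}$ numbers, each with $\psi_d(x_j)\ge3/4$. The other blocks contribute $O(\sqrt{x_{j-1}})$ to (1). So $E_f(x_j)\gg\sqrt{x_j}$.

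## 4. Proof of Theorem 2

We isolate the first Fourier mode of $E_f$ by Möbius inversion and correlate it with a test function. Put
$$\mathcal L=\log X,\quad Y=e^{\mathcal L^{1/10}},\quad N=e^{\mathcal L^{4/5}},\quad D=X^{1/2}/Y,\quad T=X/D=DY^2.$$
Let $g(d)=f(d)-f(d-1)$ and $G=\sum_{D<d\le2D}|g(d)|^2\gg D\mathcal L^{-A}$. Fix a smooth $w\ge0$ supported in $[1,2]$ with integral $1$, and set
$$P(x)=w(x/X)\sum_{D<d\le2D}\overline{g(d)}\,e(-x/d).$$
The frequencies are spaced $\gg D^{-2}\ge1/X$, so $\int|P|^2\ll XG$.

For $x\le2X$, partial summation gives
$$E^{(1)}(x)=\frac1\pi\sum_{d'\le X^2}g(d')\sin(2\pi x/d')+O(1).$$
Integrate this against $P$. By integration by parts, the frequencies $1/d'-1/d$ with $d'\le4D$, $d'\neq d$ contribute
$$\ll XY^{-4}\sum_{d\ne d'}|g(d)g(d')|\,|d-d'|^{-2}\ll XY^{-4}D\mathcal L^A.$$
All other nonzero frequencies have modulus $\gg1/D$ and are negligible. Hence
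$$\int E^{(1)}P\,dx=\Big(\frac1{2\pi i}+o(1)\Big)XG.\tag{6}$$

Next put $R(x)=\sum_{k\le N}\mu(k)k^{-1}E_f(kx)-E^{(1)}(x)$ and $M(z)=\sum_{k\le N}\mu(k)k^{-z}$. By (2) and (3),
$$\widehat R(s)=\big(\zeta(1-s)M(1-s)-1\big)\chi(s)\Phi(s).$$
With $P^*(s)=\int P(x)x^sdx$, Mellin inversion and a contour shift give
$$\int RP\,dx=\frac1{2\pi i}\int_{(1/\mathcal L)}\widehat R(s)P^*(s)\,ds.$$
Repeated integration by parts in $P^*$ shows that $t\notin[T,20T]$ contributes $O(1)$.

For the remaining $t$, apply Perron's formula to $M(1-s)$ at height $X$, and move the line to real part $-\mathcal L^{-0.67}$. This stays inside the Vinogradov–Korobov zero-free region and gives
$$M(1-s)=\zeta(1-s)^{-1}+O(e^{-\mathcal L^{1/8}}).$$
Here also $\zeta(1-s)\ll\mathcal L$ and $\chi(s)\ll T^{1/2}$. On the line $\sigma=1/\mathcal L$, Plancherel gives $\int|\Phi|^2dt\ll\mathcal L^{A+1}$ and $\int|P^*|^2dt\ll X^2G$. Therefore
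$$\int RP\,dx\ll\mathcal L^{O(1)}e^{-\mathcal L^{1/8}}T^{1/2}XG^{1/2}=o(XG).$$
Together with (6) and Cauchy–Schwarz, this yields
$$XG\ll\sum_{k\le N}\frac1k\Big|\int E_f(kx)P(x)\,dx\Big|\ll I_f(2NX)^{1/2}(XG)^{1/2}\sum_kk^{-3/2}.$$
So $I_f(2NX)\gg XG\gg X^{3/2}Y^{-2}$. Taking $2NX$ as the new variable proves the theorem. ∎

## 5. A hybrid moment and the proof of Theorem 3

Moments of the following shape were studied by Ivić and Zhai [IZ], with the second factor further to the right. We need the line $3/4$ itself.

**Proposition 8.** *For fixed $c\in[1/2,3/4]$, uniformly for $|u|\le T$,*
$$\int_{-T}^T|\zeta(c+it+iu)|^4\,|\zeta(\tfrac34+it)|^4\,dt\ll T^{1+\varepsilon}.$$

We use the classical fourth moment, Heath-Brown's bound $\int_0^T|\zeta(\frac12+it)|^{12}dt\ll T^{2+\varepsilon}$ [HB1], and Watt's theorem [Wa]:
$$\int_0^T|\zeta(\tfrac12+it)|^4\Big|\sum_{k\le N}a_kk^{it}\Big|^2dt\ll T^{1+\varepsilon}N(1+N^2T^{-1/2})\max|a_k|^2.$$

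We also use three large value estimates. Suppose a Dirichlet polynomial has coefficients $\ll T^{o(1)}$, supported on $k\asymp N=T^{\ell+o(1)}$. Suppose its modulus is at least $N^{3/4}T^{v+o(1)}$ on a subset of $[-2T,2T]$ of measure $T^{\rho+o(1)}$. Huxley's theorem [Hu] gives
$$\rho\le\max\{\ell/2-2v,\ 1-\ell/2-6v\}.\tag{H}$$
For $\ell\le5/6$, Guth and Maynard [GM, Theorem 1.1] give
$$\rho\le\max\{\ell/2-2v,\ 1-3\ell/5-4v\}.\tag{G1}$$
For $T^{5/6}\le N\le T$ and $\alpha\ge7/10$, [GM, Proposition 12.1] bounds the number of $1$-separated points with modulus at least $N^\alpha$ by
$$T^{o(1)}\big(N^{2-2\alpha}+T^{1/2}N^{3-4\alpha}+T^{(30\alpha-21)/5}N^{(46-60\alpha)/5}\big).$$
So for $5/6<\ell<1$ and $v>-\ell/20$,
$$\rho\le\max\{\ell/2-2v,\ \tfrac12-4v,\ \tfrac3{10}+\ell/5+(6/\ell-12)v\}.\tag{G2}$$

*Proof of Proposition 8.* Weyl's bound and convexity dispose of the ranges $|t|\le T^{1/10}$ and $|t+u|\le T^{1/10}$.

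Put $Z_N(t)=\sum_kW(k/N)k^{-it}$, with $N$ a power of $2$. For $1/2\le\sigma\le3/4$ and $|t|\le2T$, the smooth approximate functional equation and Mellin inversion give
$$\zeta(\sigma+it)\ll T^\varepsilon\sum_{N\le T^{1/2+\varepsilon}}N^{-\sigma}\int_{|y|\le T^\varepsilon}|Z_N(t+y)|\,dy.$$
Conversely, for these $N$ and $|t|\ge T^{1/11}$, Mellin inversion gives
$$N^{-1/2}Z_N(t)\ll1+\int|\zeta(\tfrac12+it+iy)|(1+|y|)^{-10}dy.\tag{7}$$

Suppose the proposition fails. Apply Hölder's inequality, pigeonhole dyadically, and pass to a subsequence of $T$. After altering $u$ by $T^{o(1)}$, we obtain polynomials
$$A(t)=N_1^{-1/2}Z_{N_1}(t+u),\qquad M(t)=N_2^{-3/4}Z_{N_2}(t),$$
with $N_1=T^{a+o(1)}$, $N_2=T^{n+o(1)}$ and $0\le a,n\le1/2$. We also obtain a set of measure $T^{\rho+o(1)}$ on which $|t|,|t+u|\ge T^{1/11}$, $|A|=T^{z+o(1)}$ and $|M|=T^{m+o(1)}$, where
$$\rho+4z+4m>1.\tag{8}$$
By (7), the three moment bounds give
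$$\rho+4z\le1,\qquad\rho+12z\le2,\qquad\rho+12m+3n\le2,\tag{9}$$
$$\rho+4z+2m\le1-\tfrac12\min(n,1-3n).\tag{10}$$
In (10), the shifts are absorbed into Watt's coefficients $a_k$. From (8) and (9),
$$m>0,\qquad\rho>\tfrac12-6m,\qquad z<\tfrac18+\tfrac m2.\tag{11}$$
Trivially $m\le n/4$, so $n>0$.

**Case $n\le1/3$.** Put $\delta=\min(n,1-3n)$. By (8) and (10), $\delta<4m$. Let $j=\lfloor1/n\rfloor\ge3$, so that $0\le1-jn\le\delta$. Applying (H) to $M^j$, with $\ell=jn$ and $v=jm$, gives
$$\rho\le\max\{\tfrac12-6m,\ \tfrac12+\tfrac\delta2-18m\}=\tfrac12-6m.$$
This contradicts (11).

**Case $n>1/3$.** First consider $M^2$, with $\ell=2n$ and $v=2m$. The first alternative in (H), (G1) and (G2) reads $\rho\le n-4m$. Three times this, added to the last inequality of (9), gives $\rho\le\frac12-6m$. So that alternative is impossible.

Hence (H) gives $\rho\le1-n-12m$, and by (11)
$$6m<\tfrac12-n.\tag{12}$$
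In particular $n<1/2$. If $n>5/12$, then (G2) gives $\rho\le\frac12-8m$, contradicting (11). So $n\le5/12$, and (G1) gives $\rho\le1-6n/5-8m$. By (8),
$$z>3n/10.\tag{13}$$

Now consider $AM$, with $\ell=a+n\le11/12$ and $v=z+m-a/4$. Inequality (8) becomes
$$\rho+4v>1-a.\tag{14}$$
The alternative $\rho\le\ell/2-2v$ is impossible, since by (11) and (12) it would give
$$\rho+4z+4m\le a+\tfrac n2+2z+2m<\tfrac34+\tfrac n2+3m<1.$$
If $\ell\le5/6$, then (G1) gives $\rho+4v\le1-3\ell/5\le1-a$, because $3n>1\ge2a$. This contradicts (14).

If $\ell>5/6$, then $n\ge\ell-1/2$ and (13) give $-v<(11-12\ell)/40<\ell/20$. So (G2) applies and yields
$$\rho+4v\le\max\Big\{\frac12,\ \frac3{10}+\frac\ell5+\Big(8-\frac6\ell\Big)\frac{11-12\ell}{40}\Big\}=\frac12.$$
The last equality is equivalent to $44\ell^2-76\ell+33\ge0$, and this quadratic has discriminant $-32$. Since $a\le1/2$, we again contradict (14). ∎

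*Proof of Theorem 3.* The lower bound is Theorem 2. The three Dirichlet series are $\zeta(w)^2$, $\zeta(w)^2/\zeta(2w)$ and $\zeta(w)/\zeta(2w)$. Each is $\ll1+|\zeta(w)|^2$ on $\Re w=c=\frac12+\varepsilon$.

Take $\sigma=1/4$ and $Z=\zeta(1-s)$, and let $D\le T^2$. Use Lemma 7(b), and then Proposition 8 with $2T(1+|y|)$ in place of $T$. Together with $\|Z\|_4\ll1$, this gives
$$\|Z^2\Psi_D\|_2\ll T^\varepsilon(T/D)^{1/4}.$$
By Cauchy–Schwarz and Lemma 7(a),
$$\|Z\Psi_D\|_2^2\le\|\Psi_D\|_2\,\|Z^2\Psi_D\|_2\ll T^\varepsilon.$$
The terms $D>T^2$ contribute $O(1)$ to the sum in (4), by Lemma 7(a) and $Z\ll T^{1/8}$. Thus
$$\int_{T\le|t|\le2T}|\widehat{E_f}(\tfrac14+it)|^2dt\ll T^\varepsilon.$$
On $\sigma=1/3$ the same integral is $\ll T^{-1/15}$ by (5). Lemma 6 with $\sigma_1=1/4$, $\sigma_2=1/3$ and $U=X^3$ gives $I_f(X)\ll X^{3/2+\varepsilon}$. ∎

## 6. Proof of Theorem 4

RH implies the Lindelöf hypothesis, so the first assertion follows from Theorems 1 and 2. Now let $f=\Lambda$, $\tau_r$ or $2^\omega$, and put $\mathcal L=\log X$ and $H=\mathcal L^{1/10}$.

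Uniformly in $a,b,Q\ge1$,
$$\sum_{q\le Q}f(aq)f(bq)\ll(ab)^\varepsilon Q(\log2Q)^\kappa.\tag{15}$$
This follows from the standard case $a=b=1$, because $\Lambda(aq)\le\Lambda(q)$ for $q>1$, and $f(aq)\le f(a)f(q)$ in the other cases.

For $\Lambda$, the limit $\gamma_f(a,b)$ is $1$ if $a=b=1$ and $0$ otherwise. In the other cases the limit exists, and $\gamma_f(1,1)>0$. Indeed, $\sum_qf(aq)f(bq)q^{-w}$ is $\zeta(w)^{\kappa+1}$ times an Euler product that converges absolutely for $\Re w>1/2$ and is positive at $w=1$.

### Step 1: the high Fourier modes

We show that $R=E_f-E^{(H)}$ satisfies
$$\int_0^X|R|^2=o(X^{3/2}\mathcal L^\kappa).\tag{16}$$
Here $\widehat R=\chi Z\Phi$ with $Z=\zeta(1-s)-\sum_{h\le H}h^{s-1}$. Apply Lemma 6 with $\sigma_1=1/5$, $\sigma_2=3/10$ and $U=X^{1/2}$. Since $\widehat R\ll H(1+|t|)^{1/2}$, the range $|t|\le X^{1/30}$ contributes $O(H^2X^{22/15})$.

Let $T\ge X^{1/30}$ and $\sigma\in\{1/5,3/10\}$, and let $p$ be a large fixed integer. The Lindelöf hypothesis gives [Ti, Theorem 13.3]
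$$Z=\sum_{H<h\le T^{1/p}}h^{s-1}+O(T^{-\delta})$$
for some $\delta=\delta(p)>0$. The $p$th power of this sum is supported on $H^p<k\le T$, with coefficients at most $\tau_p(k)k^{-7/10}$. The mean value theorem therefore gives $\|Z\|_{2p}\ll_pH^{-1/6}$.

Put $L=\max(T/D,D/T)$. For some constant $B$,
$$\|\Psi_D\|_2\ll(\log T)^{\kappa/2}L^{-1/6},\qquad\|\Psi_D\|_4\ll(L\log T)^B.$$
The first bound follows from Lemma 7(a) and (15). The second is trivial for $D>T^2$, as $\Psi_D\ll T$. For $D\le T^2$ it follows from Lemma 7(b) with $c=\frac12+1/\log T$, because on RH
$$\int_{-T'}^{T'}|F(c+it)|^4dt\ll T'(\log T')^{O(1)}\qquad(T'\ge T).$$
For $\Lambda$ this comes from $(\zeta'/\zeta)(c+it)\ll\log(|t|+2)/(c-\frac12)$. In the other cases it comes from $1/\zeta(2c+2it)\ll\log T$ and Soundararajan's bound $\int_0^T|\zeta(\frac12+it)|^{2k}dt\ll T(\log T)^{k^2+\varepsilon}$ [So], transferred to the line $c$ by convexity.

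Hölder's inequality gives $\|Z\Psi_D\|_2\le\|Z\|_{2p}\|\Psi_D\|_2^{1-2/p}\|\Psi_D\|_4^{2/p}$. For large $p$ we deduce
$$\sum_D\|Z\Psi_D\|_2\ll H^{-1/6}(\log T)^{\kappa/2+2B/p}.$$
By (4), the contribution of these $T$ to Lemma 6 is
$$\ll X^{3/2}H^{-1/3}\sum_{T\text{ dyadic}}\min(T/U,U/T)^{1/5}(\log T)^{\kappa+4B/p}\ll X^{3/2}\mathcal L^{\kappa-1/30+4B/p}.$$
Taking $p>120B$ proves (16).

### Step 2: the off-diagonal terms

Let $w$ be a fixed real Schwartz function with compactly supported Fourier transform. We claim that
$$\int_{\mathbb R}w(x/X)|E^{(H)}(x)|^2dx=\Big(\frac32c_f\int w(y)|y|^{1/2}dy+o(1)\Big)X^{3/2}\mathcal L^\kappa.\tag{17}$$
Expand the square, and put $m_d=\min(1,X/d^2)$. Then
$$J=\int w(x/X)K_{h,d}(x)\overline{K_{k,d'}(x)}\,dx\ll Xm_dm_{d'}.$$
Since $K_{h,d}(x)=\frac xh\int_{h/(d+1)}^{h/d}e(x\xi)\,d\xi$, we have $J=0$ unless $|h/u-k/v|\ll1/X$ for some $u\in[d,d+1]$ and $v\in[d',d'+1]$.

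Consider the terms with $j=hd'-kd\ne0$. By symmetry assume $d\le d'$. Those with $d>X^{4/5}$ contribute $O(X^{7/5+\varepsilon})$. For the others, $J\ne0$ forces $h$ and $k$ to have the same sign, $d'\ll Hd$ and $j\ll H/m_d$. Hence $d\le X^{1/3}$ contributes $O(X^{4/3+\varepsilon})$.

For $X^{1/3}\le D\le X^{4/5}$, $1\le h,k\le H$ and $0<|j|\le D$ we have
$$\sum_{\substack{D<d\le2D\\hd'-kd=j}}f(d)f(d')\ll HD\mathcal L^{\kappa-1/2}.\tag{18}$$
For $\Lambda$, the solutions are parametrised by two non-proportional linear forms, and the upper bound sieve gives $O(D(\log\mathcal L)^2)$. For $\tau_r$, use $\tau_r(d)\tau_r(d')\le\tau_r(kd)\tau_r(kd+j)$ and the following consequence of the uniform Nair–Tenenbaum bound [He]:
$$\sum_{n\le Y}\tau_r(n)\tau_r(n+|j|)\ll Y(\log Y)^{2r-2}(\log\log Y)^{O(1)}\qquad(0<|j|\le Y).$$
This suffices because $2r-2\le\kappa-1$. The case $2^\omega$ follows from $2^\omega\le\tau$.

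By (18), the remaining off-diagonal terms total
$$\ll\sum_{D\text{ dyadic}}H^2\cdot\frac H{m_D}\cdot Xm_D^2\cdot HD\mathcal L^{\kappa-1/2}\ll H^4X^{3/2}\mathcal L^{\kappa-1/2}=o(X^{3/2}\mathcal L^\kappa).$$

### Step 3: the diagonal terms

If $hd'=kd$, write $(h,k)=\pm(ca,cb)$ and $(d,d')=(aq,bq)$ with $a,b$ coprime. The diagonal part of $|E^{(H)}(x)|^2$ is
$$\frac1{2\pi^2}\sum_{\substack{(a,b)=1\\ca,\,cb\le H}}\frac{\Sigma_{a,b,c}(x)}{c^2ab},$$
where
$$\Sigma_{a,b,c}(x)=\sum_qf(aq)f(bq)\,\Re\Big[\Big(1-e\Big(\frac{-cx}{q(aq+1)}\Big)\Big)\Big(1-e\Big(\frac{cx}{q(bq+1)}\Big)\Big)\Big].$$
The bracket is $\ll\min\{1,c|x|/(q^2\max(a,b))\}$. So (15) gives
$$\Sigma_{a,b,c}(Xy)\ll(ab)^\varepsilon\big(c/\max(a,b)\big)^{1/2}(1+|y|)X^{1/2}\mathcal L^\kappa.$$
This permits dominated convergence in $a,b,c,y$.

Fix these variables, put $q=uX^{1/2}$, and apply partial summation. We use the identities
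$$\Re(1-e^{-i\alpha})(1-e^{i\beta})=(1-\cos\alpha)+(1-\cos\beta)-(1-\cos(\alpha-\beta)),$$
$$\int_0^\infty\big(1-\cos(2\pi\lambda/u^2)\big)du=\pi|\lambda|^{1/2}.$$
They give
$$\frac{\Sigma_{a,b,c}(Xy)}{X^{1/2}\mathcal L^\kappa}\longrightarrow\frac{\pi\gamma_f(a,b)}{2^\kappa}\,|cy|^{1/2}\,\frac{\sqrt a+\sqrt b-\sqrt{|a-b|}}{\sqrt{ab}}.$$
Summing over $a,b,c$ proves (17).

It remains to remove the weight. Let $\eta\ge0$ be a Schwartz approximate identity with compactly supported Fourier transform, and let $\varphi(y)=y(1-y)$. Put
$$w_+=(1+\delta)\,1_{[-\delta,1+\delta]}*\eta,\qquad w_-=(1-\delta)\,\varphi\cdot\big((1_{[\delta,1-\delta]}/\varphi)*\eta\big).$$
Both are admissible in (17). If $\eta$ is sufficiently concentrated, then $w_-\le1_{[0,1]}\le w_+$ and $\int w_\pm(y)|y|^{1/2}dy=\frac23+O(\delta)$. Hence $\int_0^X|E^{(H)}|^2\sim c_fX^{3/2}\mathcal L^\kappa$. With (16), this proves the theorem. ∎

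## 7. Proof of Theorem 5

We adapt methods from the Piatetski-Shapiro prime problem [HB3, LR]. The extra observation is that the shift from $d$ to $d+1$ costs only the square root of its phase.

Put $y=x^{1/28}$, and let $\lesssim$ hide factors $x^\varepsilon$. Insert the partition $W(d/D)$ into (1). The ranges $D<y^{13}$ and $D>y^{15}/2$ contribute $\lesssim y^{13}$ trivially.

For the other $D$, apply Vaaler's approximation with $H_0=D/y^{13}$. Its error is majorised by a nonnegative trigonometric polynomial of degree at most $H_0$ with coefficients $O(1/H_0)$. By the second derivative test, this error contributes $\lesssim y^{13}$. It remains to prove, for $1\le H\le H_0$ and $|c_h|\le1$, that
$$S=\frac1H\sum_{H\le h<2H}c_h\sum_df(d)W(d/D)\Big(e\Big(\frac{hx}d\Big)-e\Big(\frac{hx}{d+1}\Big)\Big)\lesssim y^{13}.$$
Put $T=Hx/D$ and $\Delta=T/D$. Then $y^{13}\le T\le y^{15}$ and $H,\Delta\le y^2$.

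First replace $f$ by a convolution $\sum_{ab=d}\alpha_a\beta_b$, with $a\asymp A$, $b\asymp B$, $AB\asymp D$ and coefficients $\lesssim1$. We prove the bound in three cases.

**(I) $B\le y^6$, and $\alpha_a$ is $1$ or $\log a$ on an interval.** Partial summation and the third derivative test in $a$ give
$$S\lesssim T^{1/6}(DB)^{1/2}+DT^{-1/6}\ll y^{13}.$$

For the other two cases, write the difference of exponentials as
$$e(hx/d)\big(1-e(-\Delta\xi)\big)+O(\Delta/D),\qquad\xi=(h/H)(D/d)^2\asymp1.$$
After a smooth cutoff, $1-e(-\Delta\xi)$ is $O(1)$ and has derivative $O(\Delta)$. By Cauchy–Schwarz and Plancherel, its Mellin transform has $L^1$ norm $O(\Delta^{1/2})$. Separate the variables by Mellin inversion, here and in $W(d/D)$. With new coefficients of the same size,
$$S\lesssim y^2+\frac{\Delta^{1/2}}H|S'|,\qquad S'=\sum_{h,a,b}c_h\alpha_a\beta_b\,e\Big(\frac{hx}{ab}\Big).$$

**(II) $y^2\le B\le y^5$.** Following [HB3], divide the range of $h/b$ into $O(Q)$ intervals of length $H/(BQ)$, where $Q=B/y^2$. Apply Cauchy–Schwarz over $a$ and these intervals.

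Two fractions in the same interval have $j=hb'-h'b\ll Hy^2$, and each $j$ arises $\lesssim HB$ times. For $j\neq0$, the second derivative test bounds the sum over $a$ by $O(T_j^{1/2}+AT_j^{-1/2})$, where $T_j=x|j|/(DB)\ge|j|y^8$. Hence
$$|S'|^2\lesssim AQHB\big(A+(Hy^2)^{3/2}(x/(DB))^{1/2}\big).$$
It follows that
$$\Delta H^{-2}|S'|^2\lesssim xy^{-2}+yT^{3/2}B^{1/2}\ll y^{26}.$$

**(III) $y^6\le B\le y^9$.** Robert and Sargos [RS, Theorem 1] give
$$S'\lesssim HD\Big(\Big(\frac T{HAB^2}\Big)^{1/4}+(HA)^{-1/4}+B^{-1/2}+T^{-1/2}\Big).$$
Since $H/D\le y^{-13}$,
$$\frac{\Delta^{1/2}}H|S'|\lesssim\frac{x^{3/4}(H/D)^{1/2}}{B^{1/4}}+x^{1/2}\Big(\frac{HB}D\Big)^{1/4}+\Big(\frac{xH}B\Big)^{1/2}+D^{1/2}\ll y^{13}.$$

**Decomposition.** On $d\le y^{15}$, each of our functions is a linear combination of $\lesssim1$ convolutions of boundedly many factors. The factors are supported on intervals $[D_i,2D_i)$, and any factor with $D_i>y^5$ has coefficients $1$ or $\log$. This is immediate for $\tau_r$. For $\Lambda$ and $\mu$ it is Heath-Brown's identity [HB2] of order $4$. Only terms with $\prod D_i\asymp D$ and $\prod D_i\le y^{15}$ contribute.

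If a subproduct of the $D_i$ lies in $[y^2,y^5]$, use (II). Otherwise the $D_i$ below $y^2$ have product below $y^2$, and all the others exceed $y^5$. There are one or two of the latter. Let $A$ be the largest $D_i$, and let $B$ be the product of the rest. Then $A^2y^2\gg D$, so $B\ll yD^{1/2}\le y^{17/2}$. Thus (I) or (III) applies. ∎

## References

- [BDHPS] O. Bordellès, L. Dai, R. Heyman, H. Pan, I. Shparlinski, On a sum involving the Euler function, *J. Number Theory* 202 (2019).
- [Bo] O. Bordellès, On certain sums of number theory, *Int. J. Number Theory* 18 (2022); arXiv:2009.05751.
- [Bou] J. Bourgain, Decoupling, exponential sums and the Riemann zeta function, *J. Amer. Math. Soc.* 30 (2017).
- [CHW] Chen, Hu and Wu, A variant of the prime number theorem, 2; result as quoted in Z. Yang, arXiv:2610.04579.
- [GM] L. Guth, J. Maynard, New large value estimates for Dirichlet polynomials, arXiv:2405.20552.
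- [HB1] D. R. Heath-Brown, The twelfth power moment of the Riemann zeta-function, *Quart. J. Math.* 29 (1978).
- [HB2] D. R. Heath-Brown, Prime numbers in short intervals and a generalized Vaughan identity, *Canad. J. Math.* 34 (1982).
- [HB3] D. R. Heath-Brown, The Pjateckiĭ-Šapiro prime number theorem, *J. Number Theory* 16 (1983).
- [He] K. Henriot, Nair–Tenenbaum bounds uniform with respect to the discriminant, *Math. Proc. Cambridge Philos. Soc.* 152 (2012); erratum, 157 (2014).
- [Hu] M. N. Huxley, On the difference between consecutive primes, *Invent. Math.* 15 (1972).
- [IZ] A. Ivić, W. Zhai, On a hybrid fourth moment involving the Riemann zeta-function, arXiv:1305.2685.
- [LR] H. Q. Liu, J. Rivat, On the Pjateckii-Šapiro prime number theorem, *Bull. London Math. Soc.* 24 (1992).
- [LWY] K. Liu, J. Wu, Z. Yang, A variant of the prime number theorem, arXiv:2105.10844.
- [LX] X. Lü, X. Xu, On fractional sum of the von Mangoldt function, *Colloq. Math.* 177 (2024).
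- [RS] O. Robert, P. Sargos, Three-dimensional exponential sums with monomials, *J. reine angew. Math.* 591 (2006).
- [Sc] E. Schiller, Does a trivially true predicate invalidate a kernel-checked proof? An independent build and dependency audit of the Alpöge Lean archive for the Riemann hypothesis, arXiv:2611.37492.
- [So] K. Soundararajan, Moments of the Riemann zeta function, *Ann. of Math.* 170 (2009).
- [St] J. Stucky, The fractional sum of small arithmetic functions, *J. Number Theory* 238 (2022).
- [Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
- [Wa] N. Watt, Kloosterman sums and a mean value for Dirichlet polynomials, *J. Number Theory* 53 (1995).
- [Zh] W. Zhai, On some sums involving small arithmetic functions, *Acta Math. Sinica (Engl. Ser.)* 40 (2024); arXiv:2607.17474.
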